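\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\Bor}{\mathscr{B}}

\begin{document}

\title{A short proof of the structure theorem for entrance laws of Ornstein--Uhlenbeck processes with L\'evy noise in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rezvani Majid and R\"ockner determined the extremal entrance laws with finite weak first moments of a time-inhomogeneous Ornstein--Uhlenbeck process with L\'evy noise in a Hilbert space. They also showed that every entrance law with such moments is a unique mixture of these. We give a short proof of their theorem under the same hypotheses. Dividing Fourier transforms removes the noise and identifies the convex set of all entrance laws with the set of probability measures on the trajectories of the noise-free equation. The extreme points and the integral representation can then be read off, without Dynkin's theory of sufficient statistics and without martingales. The proof also covers entrance laws that have no first moments.
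\end{abstract}

\section{Introduction}

Let $(U_{s,t})_{s\le t}$ be an evolution family on a real separable Hilbert space $H$, with generators $A(t)$, $t\in\R$. The Ornstein--Uhlenbeck equation
\[
dX(t)=A(t)X(t)\,dt+\sigma(t)\,dL(t),
\]
driven by a possibly cylindrical L\'evy process $L$, has transition probabilities of the form
\begin{equation}\label{mehler}
\pi_{s,t}(x,B)=\mu_{s,t}(B-U_{s,t}x),\qquad s\le t,\ x\in H,\ B\in\Bor(H),
\end{equation}
where $\Bor(H)$ is the Borel $\sigma$-algebra and $\mu_{s,t}$ is the law of the noise accumulated between $s$ and $t$. Such families $\pi=(\pi_{s,t})_{s\le t}$ are known as generalized Mehler semigroups; see \cite{BRS,FR} for the time-homogeneous theory and \cite{Kn,OR} for the inhomogeneous one.

An \emph{entrance law} for $\pi$ is a family $\nu=(\nu_t)_{t\in\R}$ of probability measures on $H$ with
\[
\nu_t(B)=\int_H\pi_{s,t}(x,B)\,\nu_s(dx),\qquad s\le t,\ B\in\Bor(H).
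\]
The entrance laws form a convex set $\K(\pi)$. Those with \emph{finite weak first moments}, meaning that $\int|\langle a,x\rangle|\,\nu_t(dx)<\infty$ for all $a\in H$ and $t\in\R$, form a convex subset $\K^1(\pi)$. We write $\K_e(\pi)$ and $\K^1_e(\pi)$ for the sets of extreme points of these two convex sets, and
\[
\K(U):=\{\kappa\in H^{\R}\mid \kappa_t=U_{s,t}\kappa_s\text{ for all }s\le t\}
\]
for the space of trajectories of the equation without noise.

Extending a result of Dynkin for Wiener noise \cite[Theorem 5.1]{Dy89}, Rezvani Majid and R\"ockner \cite[Theorem 3.8]{RR} proved that $\K^1_e(\pi)$ consists of the translates of one explicit entrance law $(\mu_{-\infty,t})_{t\in\R}$ by the elements of $\K(U)$, and that $\K^1(\pi)$ is a simplex. Theirs is the only earlier proof in this generality that we know of. It starts from Dynkin's general theorem \cite{Dy78} that $\K(\pi)$ is a simplex. It then analyses an extremal entrance law through the associated Markov process, using tail triviality and backward martingale convergence. At that stage the extremal components are known to have first moments only on a dense subspace of directions, so their means are constructed by finite-dimensional approximation and a weak convergence argument.

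The proof given here needs none of these steps. We show directly that mixing the translates of $(\mu_{-\infty,t})_{t\in\R}$ is an affine bijection from the probability measures on $\K(U)$ onto $\K(\pi)$. The extreme points of the first set are the Dirac measures, and the theorem follows (Theorem \ref{main}). Beyond elementary measure theory, the argument uses only the Minlos--Sazonov theorem and Kolmogorov's extension theorem, both of which are also needed in \cite{RR}.

The ingredients have precedents. The quotient of Fourier transforms and the limit formula \eqref{limit} below are taken from Geissert and Lunardi \cite[Proposition 2.2]{GL}, who used them with Bochner's theorem to factorize entrance laws for Wiener noise in $\R^d$. Convolution factorizations of entrance laws in Hilbert spaces appear in the work of Ouyang and R\"ockner \cite{OR}, which extends that of Wooster \cite{Wo}. Raja \cite[Theorem 1.2]{Ra} used such a factorization to find the extremal solutions of a stochastic difference equation in $\R^d$. In \cite{GL} and in Raja's theorem the linear dynamics is invertible, so a single measure on the state space serves as parameter. Here $U_{s,t}$ may be neither injective nor surjective, and the parameter is a measure on the inverse limit $\K(U)$. Our contribution is the observation that the quotient argument and this inverse limit together prove the whole theorem of \cite{RR}, including the simplex property.

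Section 2 lists the hypotheses and the classical results that we use. Section 3 contains the proof. Section 4 treats periodic entrance laws, and Section 5 gives an example.

\section{Notation, hypotheses and construction}

Let $\Prob(H)$ be the set of Borel probability measures on $H$, with the Borel $\sigma$-algebra of the weak topology. A measure $\mu\in\Prob(H)$ is determined by its Fourier transform $\widehat\mu(a)=\int e^{i\langle a,x\rangle}\mu(dx)$, $a\in H$. We write $\mu\circ F^{-1}$ for the image of $\mu$ under a measurable map $F$. The \emph{Sazonov topology} on $H$ is defined by the seminorms $\|S\,\cdot\,\|$ with $S$ Hilbert--Schmidt. Every bounded operator on $H$ is continuous for this topology, because the Hilbert--Schmidt operators form an ideal.

\begin{description}
\item[Minlos--Sazonov theorem] \cite[Chapter VI, Theorem 2.4]{Pa}. The Fourier transforms of the elements of $\Prob(H)$ are exactly the positive definite, Sazonov continuous functions $\varphi:H\to\mathbb{C}$ with $\varphi(0)=1$.
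\item[Kolmogorov's extension theorem] \cite[Theorem 6.14]{Ka}. Let $Q_n\in\Prob(H^n)$ for $n\in\N=\{1,2,\dots\}$, and suppose that deleting the last coordinate maps $Q_{n+1}$ to $Q_n$. Then there is a probability measure on $H^{\N}$ under which the first $n$ coordinates have law $Q_n$, for every $n$.
\end{description}

We work under the hypotheses of \cite{RR}.

\begin{description}
\item[(H1)] The operators $U_{s,t}\in\mathcal L(H)$, $s\le t$, are uniformly bounded and strongly continuous in $(s,t)$, with $U_{t,t}=I$ and $U_{s,t}U_{r,s}=U_{r,t}$ for $r\le s\le t$.
\item[(H2)] The operators $\sigma(t)\in\mathcal L(H)$, $t\in\R$, are uniformly bounded and strongly continuous in $t$.
\item[(H3)] The symbol $\lambda:H\to\mathbb{C}$ of the noise is continuous and negative definite, with $\lambda(0)=0$ and $\lambda(-a)=\overline{\lambda(a)}$.
\item[(H4)] For $t\in\R$, $-\infty\le s\le t$ and $a\in H$, the Lebesgue integral
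\[
\psi_{s,t}(a):=\int_s^t\lambda\big(\sigma^*(r)U_{r,t}^*a\big)\,dr
\]
converges absolutely. The function $e^{-\psi_{-\infty,t}}$ is Sazonov continuous, and the probability measure $\mu_{-\infty,t}$ with this Fourier transform has finite weak first moments.
\item[(H5)] $\lambda$ is real-valued.
\end{description}

Splitting the integral at $s$ and using $U_{r,t}^*=U_{r,s}^*U_{s,t}^*$ for $r\le s\le t$ gives
\begin{equation}\label{split}
\psi_{-\infty,t}(a)=\psi_{-\infty,s}(U_{s,t}^*a)+\psi_{s,t}(a).
\end{equation}
Hence $e^{-\psi_{s,t}}$ is Sazonov continuous for finite $s$ as well. Each $\psi_{s,t}$, $-\infty\le s\le t$, is negative definite, so $e^{-\psi_{s,t}}$ is positive definite by Schoenberg's theorem \cite[\S 7]{BF}. There are therefore measures $\mu_{s,t}\in\Prob(H)$ with $\widehat\mu_{s,t}=e^{-\psi_{s,t}}$, and $\pi$ is defined by \eqref{mehler}.

From now on we abbreviate $m_t:=\mu_{-\infty,t}$. The functions $\widehat m_t$ and $\widehat\mu_{s,t}$ are exponentials, so they have no zeros. By \eqref{split} and the absolute convergence in (H4),
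\begin{equation}\label{facts}
\widehat m_t(a)=\widehat m_s(U_{s,t}^*a)\,\widehat\mu_{s,t}(a)
\qquad\text{and}\qquad
\lim_{s\to-\infty}\widehat\mu_{s,t}(a)=\widehat m_t(a).
\end{equation}
Finally, $\int\pi_{s,t}(x,\cdot)\,\nu_s(dx)=(\nu_s\circ U_{s,t}^{-1})*\mu_{s,t}$. So a family $\nu\in\Prob(H)^{\R}$ is an entrance law if and only if
\begin{equation}\label{entrance}
\widehat\nu_t(a)=\widehat\nu_s(U_{s,t}^*a)\,\widehat\mu_{s,t}(a),\qquad s\le t,\ a\in H.
\end{equation}

\section{Entrance laws and their extreme points}

Give $\K(U)$ the $\sigma$-algebra generated by the maps $\kappa\mapsto\kappa_t$, and let $\Prob(\K(U))$ be the convex set of probability measures on it. For $\eta\in\Prob(\K(U))$, let $\eta_t\in\Prob(H)$ be the law of $\kappa_t$ under $\eta$. We begin with two standard facts about measures on an inverse limit.

\begin{lemma}\label{paths}
\emph{(i)} The map $\eta\mapsto(\eta_t)_{t\in\R}$ is a bijection from $\Prob(\K(U))$ onto the set of families $\rho\in\Prob(H)^{\R}$ with
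\begin{equation}\label{transport}
\rho_t=\rho_s\circ U_{s,t}^{-1},\qquad s\le t.
\end{equation}
\emph{(ii)} The extreme points of $\Prob(\K(U))$ are the Dirac measures $\delta_\kappa$, $\kappa\in\K(U)$.
\end{lemma}

\begin{proof}
(i) On $\K(U)$ we have $\{\kappa_t\in B\}=\{\kappa_s\in U_{s,t}^{-1}(B)\}$ for $s\le t$. This shows that $(\eta_t)$ satisfies \eqref{transport}. It also shows that the generating sets $\{\kappa_t\in B\}$, $t\in\R$, $B\in\Bor(H)$, form an algebra, so $(\eta_t)$ determines $\eta$.

Given $\rho$ with \eqref{transport}, let $Q_n$ be the image of $\rho_{-n}$ under $x\mapsto(U_{-n,-1}x,\dots,U_{-n,-n}x)$. By \eqref{transport} these measures are consistent. Under their Kolmogorov extension $Q$ to $H^{\N}$, the coordinate $x_n$ has law $\rho_{-n}$, and almost surely $x_n=U_{-n-1,-n}x_{n+1}$ for all $n$. On this set of full measure, $\kappa_t:=U_{-n,t}x_n$ does not depend on the choice of $n\ge -t$ and defines a measurable map into $\K(U)$. The image $\eta$ of $Q$ under this map satisfies $\eta_t=\rho_{-n}\circ U_{-n,t}^{-1}=\rho_t$.

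(ii) If $\delta_\kappa=\alpha\eta'+(1-\alpha)\eta''$ with $0<\alpha<1$, then $\eta'$ and $\eta''$ vanish on every measurable set that misses $\kappa$, so both equal $\delta_\kappa$. Conversely, let $\eta$ be extreme. Then $\eta(A)\in\{0,1\}$ for every measurable $A$, since otherwise $\eta$ would be a proper mixture of $\eta(\,\cdot\mid A)$ and $\eta(\,\cdot\mid A^c)$. As $H$ is a separable metric space, it follows that each $\eta_t$ is a Dirac measure $\delta_{\kappa_t}$. Now \eqref{transport} gives $\kappa\in\K(U)$, and (i) gives $\eta=\delta_\kappa$.
\end{proof}

For $\kappa\in\K(U)$ define $\nu^\kappa_t:=\delta_{\kappa_t}*m_t$, so that
\[
\widehat{\nu^\kappa_t}(a)=\exp\Big(i\langle a,\kappa_t\rangle-\int_{-\infty}^t\lambda\big(\sigma^*(r)U_{r,t}^*a\big)\,dr\Big).
\]
Integrals of families of measures are taken separately for each time $t$ and each Borel set. The next proposition is the main step.

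\begin{proposition}\label{bijection}
The map
\[
\Phi(\eta):=\int_{\K(U)}\nu^\kappa\,\eta(d\kappa)=(\eta_t*m_t)_{t\in\R}
\]
is an affine bijection from $\Prob(\K(U))$ onto $\K(\pi)$.
\end{proposition}

\begin{proof}
The map is clearly affine. For any $\nu\in\Prob(H)^{\R}$ put
\[
\varphi_t:=\widehat\nu_t/\widehat m_t.
\]
Then $\nu=\Phi(\eta)$ if and only if $\varphi_t=\widehat\eta_t$ for all $t$. Dividing \eqref{entrance} by the first identity in \eqref{facts}, we see that $\nu\in\K(\pi)$ if and only if
\[
\varphi_t(a)=\varphi_s(U_{s,t}^*a),\qquad s\le t,\ a\in H.
\]
When $\varphi_t=\widehat\rho_t$ with $\rho_t\in\Prob(H)$ for all $t$, this condition is exactly \eqref{transport}. By Lemma \ref{paths}(i), $\Phi$ therefore maps into $\K(\pi)$ and is injective. By the same lemma, $\Phi$ is onto provided that, for $\nu\in\K(\pi)$, each $\varphi_t$ is the Fourier transform of a probability measure.

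So let $\nu\in\K(\pi)$. By \eqref{facts} and \eqref{entrance},
\begin{equation}\label{limit}
\varphi_t(a)=\lim_{s\to-\infty}\frac{\widehat\nu_t(a)}{\widehat\mu_{s,t}(a)}
=\lim_{s\to-\infty}\widehat\nu_s(U_{s,t}^*a),\qquad a\in H.
\end{equation}
As a pointwise limit of positive definite functions, $\varphi_t$ is positive definite. As the quotient of the Sazonov continuous functions $\widehat\nu_t$ and $\widehat m_t$, the second of which has no zeros, it is Sazonov continuous. Since $\varphi_t(0)=1$, the Minlos--Sazonov theorem completes the proof.
\end{proof}

As in \cite{RR}, the set $\K^1_e(\pi)$ carries the $\sigma$-algebra generated by the maps $\nu\mapsto\nu_t\in\Prob(H)$, and $\mathbf p(\nu)=\kappa$ means that $\int\langle a,x\rangle\,\nu_t(dx)=\langle a,\kappa_t\rangle$ for all $a$ and $t$. Parts a)--c) below are \cite[Theorem 3.8]{RR}; part d) comes out of the same proof.

\begin{theorem}\label{main}
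Under \emph{(H1)--(H5)} the following statements hold.
\begin{description}
\item[\textnormal{a)}] For every $\kappa\in\K(U)$ we have $\nu^\kappa\in\K^1_e(\pi)$ and $\mathbf p(\nu^\kappa)=\kappa$.
\item[\textnormal{b)}] Every element of $\K^1_e(\pi)$ equals $\nu^\kappa$ for exactly one $\kappa\in\K(U)$.
\item[\textnormal{c)}] For every $\nu\in\K^1(\pi)$ there is exactly one probability measure $\xi$ on $\K^1_e(\pi)$ with
\[
\nu=\int_{\K^1_e(\pi)}\widetilde\nu\ \xi(d\widetilde\nu).
\]
\item[\textnormal{d)}] $\K_e(\pi)=\K^1_e(\pi)$, and \emph{c)} holds for every $\nu\in\K(\pi)$.
\end{description}
\end{theorem}

\begin{proof}
\emph{Extreme points.} An affine bijection between convex sets matches their extreme points. Since $\Phi(\delta_\kappa)=\nu^\kappa$, Proposition \ref{bijection} and Lemma \ref{paths}(ii) give
\[
\K_e(\pi)=\{\nu^\kappa\mid\kappa\in\K(U)\}.
\]
The map $\kappa\mapsto\nu^\kappa$ is injective because $\Phi$ is.

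\emph{Moments.} The measure $m_t$ has finite weak first moments by (H4). It is symmetric, since $\widehat m_t$ is real by (H5). Hence $\nu^\kappa\in\K^1(\pi)$ and $\mathbf p(\nu^\kappa)=\kappa$. Being extreme in $\K(\pi)$, the law $\nu^\kappa$ is also extreme in the subset $\K^1(\pi)$. For the converse we argue as in \cite{RR}. Let $\nu\in\K^1_e(\pi)$ and $\nu=\alpha\nu'+(1-\alpha)\nu''$ with $\nu',\nu''\in\K(\pi)$ and $0<\alpha<1$. Then $\nu'_t\le\nu_t/\alpha$ and $\nu''_t\le\nu_t/(1-\alpha)$, so $\nu'$ and $\nu''$ lie in $\K^1(\pi)$ and must equal $\nu$. Thus $\K^1_e(\pi)=\K_e(\pi)$, and a) and b) follow.

\emph{Representation.} The bijection $\kappa\mapsto\nu^\kappa$ is measurable, since $x\mapsto\delta_x*m_t$ is continuous from $H$ to $\Prob(H)$. Its inverse is measurable, since the functionals $\langle a,\cdot\rangle$ generate $\Bor(H)$ and
\[
\langle a,\kappa_t\rangle=\lim_{n\to\infty}n\,\operatorname{Im}\frac{\widehat{\nu^\kappa_t}(a/n)}{\widehat m_t(a/n)}.
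\]
Taking image measures therefore gives a one-to-one correspondence between the measures $\eta\in\Prob(\K(U))$ and the probability measures $\xi$ on $\K^1_e(\pi)$, under which $\int\widetilde\nu\,\xi(d\widetilde\nu)=\Phi(\eta)$. By Proposition \ref{bijection}, each $\nu\in\K(\pi)$ arises from exactly one $\xi$. This proves c) and d).
\end{proof}

\begin{remark}
Hypothesis \emph{(H5)} and the moment condition in \emph{(H4)} enter only in the paragraph on moments. Without them it remains true that $\K_e(\pi)=\{\nu^\kappa\mid\kappa\in\K(U)\}$ and that every entrance law is a unique mixture of the $\nu^\kappa$.
\end{remark}

\section{An application: periodic entrance laws}

The uniqueness result \cite[Theorem 4.1]{RR} concerns exponentially stable $U$ and entrance laws in $\K^1(\pi)$. It can be read off from \eqref{limit} by the familiar device of going back a large number of periods; see \cite{DL,Kn,OR} for earlier results of this kind.

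\begin{theorem}
Assume \emph{(H1)--(H5)} and let $T>0$. Suppose that $U_{s+T,t+T}=U_{s,t}$ and $\sigma(t+T)=\sigma(t)$ for all $s\le t$, and that $U_{s,t}x\to0$ as $s\to-\infty$ for all $t\in\R$ and $x\in H$. Then $(m_t)_{t\in\R}$ is the only $T$-periodic element of $\K(\pi)$.
\end{theorem}

\begin{proof}
The family $(m_t)$ is an entrance law by \eqref{facts}, and the substitution $r\mapsto r+T$ in $\psi_{-\infty,t}$ shows that it is $T$-periodic. If $\nu\in\K(\pi)$ is $T$-periodic, then \eqref{limit} with $s=t-nT$ and dominated convergence give
\[
\frac{\widehat\nu_t(a)}{\widehat m_t(a)}=\lim_{n\to\infty}\int_He^{i\langle a,U_{t-nT,t}x\rangle}\,\nu_t(dx)=1.\qedhere
\]
\end{proof}

\section{An example}

Let $H=L^2(0,\infty)$, $U_{s,t}f=e^{-(t-s)}f(\,\cdot+t-s)$, $\sigma\equiv I$ and $\lambda(a)=\frac12\langle Ra,a\rangle$, where $R$ is symmetric, non-negative and of trace class. Then (H1)--(H5) hold, and $m_t$ is the centred Gaussian measure with the trace class covariance $\int_0^\infty U_{0,r}RU_{0,r}^*\,dr$. The elements of $\K(U)$ are the families
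\[
\kappa_t=e^{-t}g(\,\cdot+t),\qquad t\in\R,
\]
where $g:\R\to\R$ is square integrable on every half-line $(c,\infty)$.

The vector $\kappa_t$ records only the restriction of $g$ to $(t,\infty)$. So, in contrast with the invertible case, an entrance law is not determined by its value at any one time. This is why Proposition \ref{bijection} uses measures on $\K(U)$ rather than on $H$.

Now fix $\kappa\neq0$ in $\K(U)$, and let $\eta$ be the law of $Z\kappa$, where $Z$ is a standard Cauchy variable. If $\kappa_t\ne0$, then $\langle\kappa_t,\cdot\rangle$ is not integrable under $\eta_t*m_t$. Hence $\Phi(\eta)\notin\K^1(\pi)$, so Theorem \ref{main}~d) applies to entrance laws that c) does not cover.

\end{document}
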